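# A short proof of the CNN misclassification bounds in the image deformation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Langer and Schmidt-Hieber bound the misclassification error of convolutional networks trained on random deformations of two templates. We give a short, self-contained proof for the same networks and estimators. One argument covers both the 0–1 loss and the cross-entropy loss. It also weakens the required separation of the templates from order $d^{-\alpha/2}$ to order $d^{-\alpha}$.

## 1. Known results and what is new

In the model of [CLS], a $d\times d$ image is a random deformation of one of two templates whose separation is $D$. Up to shifts, the deformations are covered at accuracy $d^{-\alpha}$ by $m\ge2$ of them. The main result of [CLS] concerns a network with $2m$ filters. It assumes $D\ge\sqrt{\kappa/d^{\alpha}}$, where $\kappa$ depends only on the regularity constants. Then some network classifies every image correctly (their Theorem 4.2), and every minimizer of the empirical 0–1 loss on $n\ge 2$ samples satisfies (Theorem 4.1)

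$$
\mathbf P(\hat k\ne k)\le C\,\frac{m(d^{2\alpha}+m)}{n}\,\log^3(dm)\,\log n. \tag{1}
$$

If $m\ge d^\alpha$, every minimizer of the clipped cross-entropy satisfies (Theorem 4.4)

$$
\mathbf P(\hat k\ne k)\le C\,\frac{m(d^{2\alpha}+m)}{n}\,\log m\,\log^{1+\gamma} n \tag{2}
$$

for each $\gamma>0$ and all $n$ that are large in terms of $d,m,\gamma$. In both bounds $C$ is universal.

The only proof I know is the original one. It uses fourteen auxiliary statements [CLS, Appendix B]. It imports an oracle inequality [BBL], a modified VC-dimension bound from [KKW], and a chaining inequality [SW]. Kohler and Sänger [KS] obtain the rate $n^{-1/2}$ in a deformation model for a different estimator, trained by stochastic gradient descent.

We keep the filters of [CLS] and make three changes.

1. **We estimate distances instead of correlations.** The triangle inequality then replaces the Riemann-sum and Jacobian estimates. The discretization error $d^{-\alpha}$ is compared with $D$ instead of $D^2$, which improves the separation condition. For $\alpha=1$, [CLS] only sketch how to reach order $1/d$, using $2m^2$ filters and additional conditions.
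2. **We threshold the filter responses.** One layer then decides the label, and no network computing maxima is needed.
3. **Both estimators fit the training labels exactly.** One count of labelings therefore handles both losses. VC dimension, oracle inequalities, metric entropy and chaining are not needed.

The tools are not new. The link between max-pooling and distance modulo translations is in [CIMP, Lemma 2(f)], and coverings in that distance are used to build interpolating networks in [DFG]. The three lemmas in Section 4 are versions of classical arguments, credited there. We prove them in full, so the proof rests on no cited result.

## 2. Setting and theorem

Let $Q=[0,1]^2$. Write $|\cdot|$ for the maximum norm on $\mathbb R^2$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^2)$. Put

$$u^\circ=u/\|u\|,\qquad S_su=u(\cdot+s),\qquad \Gamma=d^{-1}\mathbb Z^2 .$$

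**Assumptions.** Fix $\alpha\in(0,1]$. The following are Assumptions 1, 2(i) and 3 of [CLS].

**(A1)** The templates $f_0,f_1\ge0$ are nonzero, vanish outside a rectangle $R\subseteq Q$, and satisfy $|f_k(z)-f_k(z')|\le C_L\|f_k\|_1\,|z-z'|_1$.

**(A2)** The class $\mathcal A$ of deformations contains the identity, and each $A\in\mathcal A$ is *admissible*. This means that $A:\mathbb R^2\to\mathbb R^2$ has continuous partial derivatives bounded by $C_{\mathcal A}$ and keeps the objects fully visible: $R\subseteq A(Q)$, and $f_0\circ A$, $f_1\circ A$ vanish outside $Q$.

**(A3)** There are $A_1,\dots,A_m\in\mathcal A$, $m\ge 2$, with the following property. For every $A\in\mathcal A$ there are $i$ and $s\in\Gamma$ such that $A_i(\cdot+s)$ is admissible and $\sup_Q|A_i(\cdot+s)-A|\le d^{-\alpha}$.

In [CLS], vanishing outside $Q$ is treated as a consequence of $R\subseteq A(Q)$ and is used throughout. It does follow when $A$ is injective. For non-injective maps it must be read as part of the assumption; see Appendix B.

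The separation is $D=\max\{D(f_0,f_1),D(f_1,f_0)\}$, where

$$
D(f,g)=\inf_{a\in\mathbb R,\ s\in\mathbb R^2,\ A,A'\in\mathcal A}\frac{\|a\,S_s(f\circ A)-g\circ A'\|}{\|g\|}.
$$

**Data.** Let $P$ average a function over each of the $d^2$ pixels of $Q$, with value zero outside $Q$. An image of class $k\in\{0,1\}$ is $X=\eta P(f_k\circ A)$, with $A\in\mathcal A$ and $\eta>0$. The $n$ training pairs and the test pair are i.i.d. copies of $(X,k)$. The law of $(k,A,\eta)$ is arbitrary.

We identify a $d\times d$ matrix $(w_{j\ell})$ with the step function equal to $d\,w_{j\ell}$ on pixel $(j,\ell)$. The Frobenius inner product then becomes $\langle\cdot,\cdot\rangle$, and the normalized image fed to the network is $x=X^\circ$.

**Networks.** We use the class $\mathcal G(\alpha,m)$ of [CLS]. Group the pixels into $b\times b$ blocks, truncated at the border, where $b=\lfloor d^{1-\alpha}+1\rfloor$ if $\alpha<1$ and $b=1$ if $\alpha=1$. There are at most $4d^{2\alpha}$ blocks, with sides at most $2d^{-\alpha}$. Let $P_\alpha$ denote averaging over blocks.

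A *filter* is a matrix $w$ that is constant on blocks. Zero-padded convolution, ReLU and global max-pooling together return

$$O_w(x)=\max_{s\in\Gamma}\langle S_sw,x\rangle\ \ge 0 .$$

The ReLU is absorbed in the maximum, because shifts without overlap contribute $0$.

The responses of $2m$ filters pass through $L+1$ layers $y\mapsto(Vy-v)_+$. The widths are $2m\to4m\to\dots\to4m\to2$, and $L=1+2\lceil\log_2m\rceil\ge3$. The parameter vector $\theta$ ranges over $[-1,1]^W$, where

$$W\le 8md^{2\alpha}+18(L+1)m^2 .$$

Call the output $(z_0,z_1)$ and put $g_\theta=z_1-z_0$. The softmax probability of label $1$ is $1/(1+e^{-g_\theta})$, so the predicted label is $\mathbf 1\{g_\theta(x)>0\}$.

For the cross-entropy, [CLS] clip this probability to $[\frac1{1+e},\frac e{1+e}]$. Clipping does not change the predicted label. The loss is

$$\log\big(1+e^{-(2k-1)\bar g_\theta(x)}\big),\qquad \bar g_\theta=\max\{-1,\min\{g_\theta,1\}\}. \tag{3}$$

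As usual, minimizers are assumed to be chosen measurably.

> **Theorem.** Assume (A1)–(A3), put $\Lambda=4C_LC_{\mathcal A}$, and suppose $D\ge96\Lambda^3d^{-\alpha}$.
>
> **(a)** Some network satisfies $(2k-1)g_\theta(x)\ge m^2d^{-2\alpha}$ for $k=0,1$ and every normalized image $x$ of class $k$.
>
> **(b)** For every $n\ge1$, every minimizer of the empirical 0–1 loss satisfies
> $$\mathbf P(\hat k\ne k)\le\frac{(L+3)W}{n}\,\log_2\big(129(L+2)\,n\,m\,d^4\big). \tag{4}$$
> If $m\ge d^\alpha$, so does every minimizer of the empirical loss (3).

**This contains Theorems 4.1, 4.2 and 4.4 of [CLS].** With $\kappa=(96\Lambda^3)^2$, their hypothesis implies ours, and (a) gives Theorem 4.2. Since $L\le5\log_2m$, the right side of (4) is at most a universal constant times

$$\frac{m(d^{2\alpha}+m)}n\,\log^2m\,\log(nmd).$$

For $n\ge2$ we have $\log(nmd)\le3\log n\,\log(md)$, which gives (1). Once $n\ge md$ and $\log^\gamma n\ge\log m$, we also get (2).

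## 3. Proof of (a)

**Normalization.** For nonzero $u,v\in L^2$,

$$
\|u^\circ-v^\circ\|\le\Big\|u^\circ-\frac u{\|v\|}\Big\|+\frac{\|u-v\|}{\|v\|}\le\frac{2\|u-v\|}{\|v\|}. \tag{5}
$$

Rescale the templates so that $\max f_k=1$. This changes neither the assumptions, nor $D$, nor the inputs $x$. Now $\|f_k\|_1\le1$, so $f_k$ is $2C_L$-Lipschitz for $|\cdot|$. Each $A\in\mathcal A$ is $2C_{\mathcal A}$-Lipschitz, and $C_{\mathcal A}\ge1$ because $\mathcal A$ contains the identity.

Thus $F=f_k\circ A$ is $\Lambda$-Lipschitz, has maximum $1$, and vanishes outside $Q$. It is at least $1/2$ on a square of side $1/\Lambda$ centred at a maximum point. Hence

$$\frac1{2\Lambda}\le\|F\|\le1. \tag{6}$$

This includes the case $F=f_k$. Put $\delta=8\Lambda^2d^{-\alpha}$, and note that $\delta\ge d^{-\alpha}$ by (6).

Given $A$, choose $i,s$ by (A3). Each of $PF$, $P_\alpha F$ and $S_s(f_k\circ A_i)$ is nonzero, vanishes outside $Q$, and differs from $F$ by at most $2\Lambda d^{-\alpha}$ on $Q$. So (5) and (6) give

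$$
\|(PF)^\circ-F^\circ\|\le\delta,\qquad
\|(P_\alpha F)^\circ-F^\circ\|\le\delta,\qquad
\|S_s(f_k\circ A_i)^\circ-F^\circ\|\le\delta. \tag{7}
$$

**Separation.** Let $G=f_{1-k}\circ A'$ with $A'\in\mathcal A$, and let $s$ be any shift. With $a=\|F\|/\|G\|$, (6) gives

$$
\|S_sG^\circ-F^\circ\|=\frac{\|aS_sG-F\|}{\|F\|}\ge\frac{D(f_{1-k},f_k)\,\|f_k\|}{\|F\|}\ge\frac{D(f_{1-k},f_k)}{2\Lambda}.
$$

The left side equals $\|S_{-s}F^\circ-G^\circ\|$, so the two classes may be exchanged. Therefore

$$\|S_sG^\circ-F^\circ\|\ge\frac D{2\Lambda}\ge6\delta. \tag{8}$$

**The network.** Take the $2m$ filters $w_{l,i}=(P_\alpha(f_l\circ A_i))^\circ$, for $l\in\{0,1\}$ and $1\le i\le m$. They have norm $1$, so their entries lie in $[-1,1]$.

Let $x=(PF)^\circ$ be an input of class $k$. By the first two bounds in (7), the distance $\|S_sw_{l,i}-x\|$ is within $2\delta$ of $\|S_s(f_l\circ A_i)^\circ-F^\circ\|$. Consequently:

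- for $l=k$, it is at most $3\delta$ for some $i,s$, by the third bound in (7);
- for $l\ne k$, it is at least $4\delta$ for all $i,s$, by (8).

For unit vectors, $O_w(x)=1-\frac12\min_{s\in\Gamma}\|S_sw-x\|^2$. Put $t=1-8\delta^2$. Every filter of the wrong class has response at most $t$, so in particular $t\in[0,1]$. Some filter of the right class has response at least $1-\frac92\delta^2\ge t+\delta^2$.

Let the first hidden layer compute the $2m$ numbers $(O_{w_{l,i}}(x)-t)_+$, with its other neurons set to zero. Assign $2m$ neurons of each later hidden layer, and one output neuron, to each class. Each of these neurons sums the neurons of its class in the preceding layer. All weights in these layers are $0$ or $1$, and

$$z_l=(2m)^{L-1}\sum_{i=1}^m\big(O_{w_{l,i}}(x)-t\big)_+ .$$

Thus $z_{1-k}=0$ and $z_k\ge(2m)^2\delta^2\ge m^2d^{-2\alpha}$. ∎

## 4. Proof of (b)

The first lemma is a weak form of Warren's bound [W]. The perturbation in its proof comes from the critical point method of real algebraic geometry; see [BPR].

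**Lemma 1.** *If $p_1,\dots,p_M$ are real polynomials of degree at most $\Delta$ on $\mathbb R^W$, the vector $(\mathbf 1\{p_j(\theta)>0\})_{j\le M}$ takes at most $(2M\Delta+1)^W$ values.*

*Proof.* Choose one witness $\theta$ for each value. Subtract a small positive constant from every $p_j$, so that the witnesses keep their vectors and $p=\prod_jp_j$ vanishes at none of them. The witnesses now lie in distinct connected components of $\{p\ne0\}$. Put

$$r=2M\Delta+1,\qquad q=p^2-\varepsilon\sum_{i=1}^W\theta_i^{\,r+1},$$

with $\varepsilon>0$ so small that $q>0$ at every witness. We have $q\le0$ on $\{p=0\}$, and $q\to-\infty$ at infinity. So each of these components contains a local maximum of $q$. Let $Z$ consist of one such point from each.

On $Z$ we have $\varepsilon(r+1)\theta_i^{\,r}=\partial_i(p^2)$, and the right side has degree less than $r$. Substituting this identity lowers the total degree of any monomial divisible by $\theta_i^{\,r}$. Hence every polynomial agrees on $Z$ with a linear combination of the $r^W$ monomials whose exponents are all less than $r$. Every function on a finite set is the restriction of a polynomial, so $|Z|\le r^W$. ∎

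Next we count layer by layer, as in [BMM] and [KKW].

**Lemma 2.** *On any $2n$ inputs, the networks produce at most $\Pi=\big(129(L+2)nmd^4\big)^{(L+3)W}$ vectors of labels.*

*Proof.* The maximum defining $O_w$ may be restricted to the $4d^2$ shifts in $\Gamma\cap[-1,1)^2$. These include every shift with overlap and at least one without. Evaluate the network on all inputs in $L+3$ rounds of tests.

- In the first round, test $\langle S_sw-S_{s'}w,x\rangle>0$ for every input, filter and pair of shifts. The outcomes determine a maximizing shift for each input and filter.
- In each of the next $L+1$ rounds, test which ReLU arguments in the next layer are positive.
- In the last round, test $g_\theta(x)>0$ for every input.

Each round has at most $M=64nmd^4$ tests. Once the outcomes of the earlier rounds are fixed, each earlier maximum is a fixed linear form in $\theta$, and each earlier ReLU is either the identity or zero. Each layer raises the degree in $\theta$ by at most one. So the quantities tested in the current round are fixed polynomials in $\theta$ of degree at most $L+2$.

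By Lemma 1, each history has at most $2M(L+2)+1\le129(L+2)nmd^4$ continuations. Multiply over the rounds. ∎

The last lemma is the double-sample argument of [VC] and [BEHW], stated in expectation.

**Lemma 3.** *If a network $\hat k$ chosen from the training data almost surely makes no training error, then $\mathbf P(\hat k\ne k)\le(\log_2\Pi)/n$.*

*Proof.* Add $n$ independent test pairs, indexed by $H=\{n+1,\dots,2n\}$. Let $T$ be the number of errors of $\hat k$ on them. Each network errs on some set $E\subseteq\{1,\dots,2n\}$. By Lemma 2, the family $\mathcal E$ of these sets has at most $\Pi$ members. (The event $E\in\mathcal E$ is Borel, being the projection of a σ-compact set.) The error set of $\hat k$ lies in $H$, so

$$2^T\le\sum_{E\in\mathcal E}2^{|E|}\,\mathbf 1\{E\subseteq H\}.$$

By exchangeability, the expectation of the right side is unchanged if $H$ is replaced by a random set containing exactly one of $i$ and $n+i$ for each $i\le n$, chosen by independent fair coins. This set contains a given $E$ with probability at most $2^{-|E|}$. Hence $\mathbf E\,2^T\le\Pi$. Jensen's inequality gives $n\,\mathbf P(\hat k\ne k)=\mathbf E\,T\le\log_2\Pi$. ∎

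**Conclusion.** By (a), some network makes no training error. So no minimizer of the empirical 0–1 loss makes one.

The loss (3) is at least $\log(1+e^{-1})$, with equality exactly when $(2k-1)g_\theta(x)\ge1$. If $m\ge d^\alpha$, the network in (a) attains equality at every training pair. Every minimizer must then do the same, so it too makes no training error.

In both cases Lemma 3 gives (4). This completes the proof of the theorem. ∎

## Appendix A. The nearest-neighbour theorems

Inequality (5) also gives short proofs of the two other classification guarantees in [CLS]. They are not needed above. We assume (A1), keep the normalization $\max f_k=1$, and suppose that both labels occur in the training data. It suffices to show that images of the same class are closer than images of different classes.

**Inverse mapping ([CLS, Theorem 3.1]).** Assume (A2), and let each $A\in\mathcal A$ be invertible with $|\det J_A|\ge C_{\mathcal J}^2>0$. Let $\mathcal B\subseteq\mathcal A^{-1}$ approximate every $A^{-1}$ within $1/d$, uniformly on $\Omega=[-2C_{\mathcal A}-1,2C_{\mathcal A}+1]^2$. Define $D'$ like $D$, without shifts and with $\mathcal A\circ\mathcal A^{-1}$ in place of $\mathcal A$.

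*If $D'>C(C_L,C_{\mathcal A},C_{\mathcal J})/d$, the nearest-neighbour rule for $\min_{B,B'\in\mathcal B}\|(X\circ B)^\circ-(X'\circ B')^\circ\|$ is always correct.*

*Proof.* Implied constants depend only on $C_L,C_{\mathcal A},C_{\mathcal J}$. For $B\in\mathcal B$, a change of variables gives $C_{\mathcal J}\|u\|\le\|u\circ B\|\le\sqrt2C_{\mathcal A}\|u\|$. Let $X=\eta PF$ with $F=f_k\circ A$. Since $\|PF-F\|\le\Lambda/d$, (5) and (6) give

$$\|(X\circ B)^\circ-(F\circ B)^\circ\|=O(1/d)\qquad\text{for all }B\in\mathcal B.$$

If $B$ approximates $A^{-1}$, then $|F\circ B-f_k|\le\Lambda/d$ on $\Omega$. Both functions vanish outside $\Omega$, because $B^{-1}(Q)$ contains $R$ and has diameter at most $2C_{\mathcal A}$. So $\|(F\circ B)^\circ-f_k^\circ\|=O(1/d)$, and images of the same class are at distance $O(1/d)$.

For different classes, repeat the computation leading to (8), now with $\|F\circ B\|\le\sqrt2C_{\mathcal A}$. Their distance is at least $D'/(2\sqrt2C_{\mathcal A}\Lambda)-O(1/d)$. ∎

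**Alignment ([CLS, Theorem 3.7]).** Let the deformations be $A(u,v)=(\xi u-\tau,\xi'v-\tau')$, with fully visible objects. Let $\Xi\ge1$ be such that $0<\xi,\xi'\le\Xi$ for all training and test images. Let $j_\pm,\ell_\pm$ be the extreme indices of the nonzero pixels of $X$. For $(t,t')\in Q$, let $Z_X(t,t')$ be the value of $X$ on the pixel

$$\big(\lfloor j_-+t(j_+-j_-)\rfloor,\ \lfloor\ell_-+t'(\ell_+-\ell_-)\rfloor\big),$$

and set $Z_X=0$ outside $Q$. Put

$$D''=\max_k\ \inf_{a,b,b',c,c'\in\mathbb R}\frac{\|af_{1-k}(b\,\cdot-c,\,b'\cdot-c')-f_k\|}{\|f_k\|}.$$

*If $D''>48C_L\Xi/d$, the nearest-neighbour rule for $\|Z_X^\circ-Z_{X'}^\circ\|$ is always correct.* The threshold in [CLS] is a universal multiple of $\max\{C_L,C_L^2\}\,\Xi^2/d$.

*Proof.* Let $U_k$ be the coordinatewise increasing affine map from $Q$ onto the bounding rectangle of $\{f_k>0\}$. Then $h_k=f_k\circ U_k$ vanishes outside $Q$, and $\|h_k\|\ge\|f_k\|\ge\|f_k\|_1$.

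The map $A^{-1}\circ U_k$ sends $Q$ onto the bounding rectangle of $\{f_k\circ A>0\}$. The edges of this rectangle are within $1/d$ of $j_\pm/d$ and $\ell_\pm/d$. So every point of the pixel read by $Z_X(z)$ is within $3/d$ of $A^{-1}(U_k(z))$. This gives $|Z_X/\eta-h_k|\le6C_L\Xi\|f_k\|_1/d$ on $Q$. By (5),

$$\|Z_X^\circ-h_k^\circ\|\le\varepsilon:=12C_L\Xi/d.$$

Changing variables by $U_0$, and then by $U_1$, gives $\|h_0^\circ-h_1^\circ\|\ge D''>4\varepsilon$. So distances within a class are at most $2\varepsilon$, and distances between classes exceed $2\varepsilon$. ∎

## Appendix B. Why visibility belongs to the assumptions

Take $R=[\frac14,\frac34]^2$ and $f_1(u,v)=f_0(1-u,v)$, with $f_0$ chosen so that $f_1$ is not a translate of it. Let $\mathcal A=\{\mathrm{id},A\}$, where $A(u,v)=(a(u),v)$. Here $a$ is smooth, equals $1-u$ for $u\le2$, is negative on $[2,3]$, and equals $u-4$ for $u\ge3$. Then

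$$f_k\circ A=f_{1-k}+f_k(\cdot-(4,0)).$$

No deformed template is a multiple of a translate of one from the other class. Their correlations are continuous and compactly supported in the shift, so $D>0$, independently of $d$. For $d\ge4$, all assumptions other than vanishing outside $Q$ hold, with $s=(1/d,1/d)$ in (A3).

Yet $f_k\circ A=f_{1-k}$ on $Q$. With independent uniform labels and deformations, every classifier has error $1/2$. So (1) and (2) themselves require the reading of full visibility used in (A2) and in the proofs of [CLS].
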